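# The minimum size of a locally stable set of bipartite product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of orthogonal states is locally stable if every orthogonality-preserving local measurement is trivial. Such a set is LOCC indistinguishable. In $\mathbb C^m\otimes\mathbb C^n$ with $3\le m\le n$, Wang *et al.* [Phys. Rev. A **92**, 032313 (2015)] found $3(m+n)-9$ locally stable product states, and this number was later reduced to $2n-1$. We determine the exact minimum for all $n\ge200$ and $3\le m\le n$. It is the least integer $N\ge n+2$ with $\binom N2\ge\lfloor m^2/2\rfloor+\lfloor n^2/2\rfloor$. In $\mathbb C^d\otimes\mathbb C^d$ this is $\sqrt2\,d+O(1)$. We also give $m+n+O(\sqrt n)$ locally stable product states that a separable measurement distinguishes.

## I. Introduction

Orthogonal states can always be distinguished by a global measurement. This may fail when Alice and Bob hold separate subsystems and are restricted to local operations and classical communication (LOCC). Bennett *et al.* [1] showed that it fails even for product states, a phenomenon called nonlocality without entanglement. The usual proof, due to Walgate and Hardy [2], shows that neither party can make a nontrivial measurement that keeps the states orthogonal. Sets with this property are called *locally stable* [3]. Unlike indistinguishability alone, local stability cannot be obtained by embedding a small example in a larger space.

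Many constructions have aimed at using few states. Zhang *et al.* [4] gave $d^2$ product states in $\mathbb C^d\otimes\mathbb C^d$ for odd $d$. Wang, Li, Zheng and Fei [5] gave $3(m+n)-9$ in $\mathbb C^m\otimes\mathbb C^n$. Their sets extend to product bases, so separable measurements distinguish them. Xu and Jiang [6] kept this property with $2(m+n)-4$ states. Without requiring it, Yu and Oh [7] reached $2d-1$, and Zhang *et al.* [8] reached $2n-1$ for $3\le m\le n$. These are the smallest general constructions that we know of in the literature.

When entangled states are allowed, the minimum size is known [9]. Let $P(m,n)$ be the minimum for product states. Wang, Chen and Li [10] proved that $P(P-1)\ge m^2+n^2-2$, noted that $P(3,3)=5$, and asked for the exact value in general.

In this paper we answer their question for all but finitely many pairs $3\le m\le n$. Define
$$N_0(m,n)=\min\Big\{N\ge n+2:\ \tbinom N2\ge\lfloor m^2/2\rfloor+\lfloor n^2/2\rfloor\Big\}.$$
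We prove that $P(m,n)=N_0(m,n)$ whenever $n\ge200$. For instance, $P(200,200)=284$, while Refs. [5] and [8] use 1191 and 399 states. After an example, we prove a criterion that reduces local stability to a dimension count for low-rank matrices. We apply it first to a range containing equal dimensions, and then to the remaining systems. Finally, we asymptotically halve the number $2(m+n)-4$ for sets that extend to product bases.

We use the orthogonality graphs of DiVincenzo *et al.* [11]. As Alon and Lovász [12] did for unextendible product bases, we obtain vectors from a theorem of Lovász, Saks and Schrijver [13]. The dimension counts rest on a theorem of Knutson, Lam and Speyer [14].

## II. Smallest sets of locally stable product states

States are not normalized, $3\le m\le n$ throughout, and $x_+=\max(x,0)$. Let $|a_i\rangle|b_i\rangle$, $1\le i\le N$, be orthogonal. A measurement element $E$ of Alice preserves orthogonality exactly when
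$$\langle a_i|E|a_j\rangle=0\quad\text{for all } i\ne j \text{ with } \langle b_i|b_j\rangle\ne0 .$$
A nonscalar Hermitian solution $E$ gives the nontrivial measurement $\{(I\pm\eta E)/2\}$ for small $\eta>0$. So the set is locally stable if and only if these equations, and the corresponding ones for Bob, have only scalar Hermitian solutions.

*Lemma 1.* $P(m,n)\ge N_0(m,n)$.

*Proof:* We refine the count of Ref. [10]. A pair $\{i,j\}$ gives two real equations to at most one party. Alice needs $m^2-1$ equations, hence at least $\lfloor m^2/2\rfloor$ pairs. Likewise Bob needs $\lfloor n^2/2\rfloor$ pairs.

Join $i$ and $j$ when $\langle b_i|b_j\rangle\neq0$. This graph is connected, since otherwise the projector onto the span of one component would be a nonscalar solution for Bob. Hence Bob has at most $\binom N2-(N-1)=\binom{N-1}2$ pairs. As $\binom n2<\lfloor n^2/2\rfloor$, we get $N\ge n+2$. ∎

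Let $G$ be a graph on $\{1,\dots,N\}$. A *representation* of $G$ in $\mathbb C^d$ is a $d\times N$ matrix $a$ with nonzero columns $a_i$ such that $\langle a_i|a_j\rangle=0$ for every edge $ij$. Put
$$L(a)=\{E=E^\dagger:\ \langle a_i|E|a_j\rangle=0\text{ for every edge }ij\}.$$
We call the representation

- *faithful* if nonadjacent vertices have nonorthogonal vectors;
- *regular* if $a$ has rank $d$ and the neighbors of each vertex have linearly independent vectors;
- *stable* if $L(a)=\mathbb RI$.

Each property persists in nearby representations. Stability is the condition that describes extreme rays of cones of sparse positive semidefinite matrices [15].

We say that $G$ is *$d$-stable* if it has a faithful stable representation in $\mathbb C^d$. Suppose that $G$ is $m$-stable through $a$, and its complement $\overline G$ is $n$-stable through $b$. Then the states $|a_i\rangle|b_i\rangle$ are orthogonal and locally stable. Our task is therefore to find such a graph on $N_0(m,n)$ vertices.

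We will use the following observation twice.

**(D)** Suppose that for all $1\le s<t\le d$, some edge joins a vector whose last nonzero coordinate is $s$ to a vector whose first nonzero coordinate is $t$. Then every $E\in L(a)$ is diagonal.

Indeed, that edge expresses $E_{st}$ through entries farther from the diagonal, and downward induction on $t-s$ gives $E_{st}=0$.

*Example* (cf. [15]). The complement of the cycle on $n+2$ vertices is $n$-stable.

*Proof:* Take
$$b_1=|1\rangle,\qquad b_t=|t-1\rangle-|t\rangle\ \ (2\le t\le n),\qquad b_{n+1}=|n\rangle,\qquad b_{n+2}=\sum_{t=1}^n|t\rangle .$$
The nonorthogonal pairs are exactly the cyclically consecutive ones. By (D), the pairs $b_s,b_{t+1}$ with $s<t$ force $E$ to be diagonal. The pairs $b_t,b_{n+2}$ with $2\le t\le n$ then make its diagonal constant. ∎

The pentagon is isomorphic to its complement, so this recovers $P(3,3)=5$.

For general graphs we prove stability without writing down the vectors. Let $\delta_r(G)$ be the complex dimension of the variety
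$$Z_r(G)=\{M\in\mathbb C^{N\times N}:\ \operatorname{rank}M=r,\ \ M_{ij}=M_{ji}=0\text{ for every edge }ij\}.$$
The Hermitian matrices are a real form of $\mathbb C^{N\times N}$. So the Hermitian elements of $Z_r(G)$ form a set of real dimension at most $\delta_r(G)$.

*Lemma 2.* Let $G$ have $g$ edges and a regular representation in $\mathbb C^d$. Put
$$\sigma=2N-d-\frac{2g+1}{d}.\tag{1}$$
If $\delta_r(G)\le\sigma r$ for $1\le r<d$, then $G$ is $d$-stable.

*Proof:* Dimensions in this proof are real, and orthogonal complements refer to $\operatorname{Re}\operatorname{tr}(x^\dagger y)$. Let $\mathcal W$ be the $2g$-dimensional space of Hermitian $N\times N$ matrices supported on the edges of $G$. A representation satisfies $\operatorname{tr}(\Omega a^\dagger a)=0$ for all $\Omega\in\mathcal W$, and this equation has gradient $2a\Omega$.

If $a$ is regular, the map $\Omega\mapsto a\Omega$ is injective on $\mathcal W$. Hence the regular representations form a manifold $X$ of dimension $2dN-2g$, with tangent space $(a\mathcal W)^\perp$ at $a$.

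Let $\ell$ be the minimum of $\dim L(a)$ on $X$, and suppose $\ell\ge2$. Over the open set where the minimum is attained, the pairs $(a,E)$ with $E\in L(a)$ form a manifold $Y$ of dimension $2dN-2g+\ell$. Choose $(a,E)\in Y$ for which the number $p$ of distinct eigenvalues of $E$ is largest. Then $p\ge2$. Near this point the eigenvalues $\lambda_1,\dots,\lambda_p$ have constant multiplicities and are smooth functions. Let $\Pi_s$ be the spectral projectors, and put $r_s=d-\operatorname{rank}\Pi_s$. Then $1\le r_s<d$ and $\sum_s r_s=(p-1)d$.

Among Hermitian matrices, $L(a)$ is the orthogonal complement of $a\mathcal Wa^\dagger$. So
$$\mathcal D=\{\Omega\in\mathcal W:\ a\Omega a^\dagger=0\}$$
has dimension $e=2g-d^2+\ell$. Let $e_s$ be the rank of the map $\Omega\mapsto\Pi_sa\Omega$ on $\mathcal D$. Since $\sum_s\Pi_s=I$ and $\Omega\mapsto a\Omega$ is injective, $\sum_se_s\ge e$.

Near the chosen point, the smooth map
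$$\Phi_s(a,E)=a^\dagger Ta,\qquad T=E-\lambda_sI,$$
takes Hermitian values in $Z_{r_s}(G)$. Its differential therefore has rank at most $\delta_{r_s}(G)$. A tangent vector $(\dot a,\dot E)$ in the kernel satisfies
$$\dot a^\dagger Ta+a^\dagger T\dot a+a^\dagger\dot Ta=0.$$
Apply this to $x\in\ker a$. Since $a^\dagger$ is injective, $T\dot ax=0$. Thus $\dot a$ lies in
$$U=\{y\in\mathbb C^{d\times N}:\ (I-\Pi_s)y\text{ vanishes on }\ker a\}.$$
The space $U^\perp=\{z:\Pi_sz=0,\ za^\dagger=0\}$ has dimension $2r_s(N-d)$, and it meets $a\mathcal W$ in dimension $e-e_s$. So $\dot a$ lies in the space $(U^\perp+a\mathcal W)^\perp$, whose dimension is
$$2dN-2g-2r_s(N-d)+e-e_s.$$
If $\dot a=0$, then $\dot T=0$ and $\dot E$ is scalar. So the dimension of the kernel is at most one more than this number. Subtracting from $\dim Y$ gives
$$\delta_{r_s}(G)\ge2r_s(N-d)+\ell-1-e+e_s.$$
Now sum over $s$ and use $2d(N-d)+\ell-1-e=d\sigma$:
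$$\sum_s\delta_{r_s}(G)\ge(p-1)d\sigma+\ell-1>\sigma\sum_sr_s.$$
This contradicts the hypothesis. Hence some regular representation $a$ is stable.

It remains to make $a$ faithful, which we do by a standard transversality argument. Let $uv$ be a nonedge. Suppose that $\Omega$ is Hermitian, is supported on $G+uv$, and satisfies $a\Omega=0$. By regularity, its columns other than $u,v$ vanish, and so do the corresponding rows. Column $v$ then gives $\Omega_{uv}a_u=0$, so $\Omega=0$.

Thus the map $a\mapsto(\langle a_i|a_j\rangle)_{ij\in G+uv}$ is a submersion at $a$. An arbitrarily small move inside $X$ therefore makes $\langle a_u|a_v\rangle\ne0$. We do this for each nonedge in turn. ∎

Next we bound $\delta_r$. Indices are read modulo $N$, and a *window* of length $w<N$ is a set of $w$ consecutive residues. For a subspace $R\subseteq\mathbb C^N$ and a window $J$, let $R_J$ be the space of vectors in $R$ that vanish on $J$. Put $\nu_w(R)=\sum_J\dim R_J$, where the sum runs over the $N$ windows of length $w$.

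*Lemma 3.* The $r$-dimensional subspaces of $\mathbb C^N$ split into finitely many algebraic families, on each of which $\nu_w$ is constant. The dimension $D$ of each family satisfies
$$D+\nu_w\le r(N-r)+N(r-w)_+.\tag2$$
If $r\le w$ and the family contains a space $R$ with $R=\sum_JR_J$, then
$$D+\nu_w\le r(N-w).\tag3$$

*Proof:* Take an $r\times N$ matrix with row space $R$, and extend its columns $x_j$ periodically to all $j\in\mathbb Z$. Define
$$f(j)=\min\{t\ge j:\ x_j\in\operatorname{span}(x_{j+1},\dots,x_t)\},\qquad u_j=f(j)-j\in\{0,\dots,N\}.$$
We use the following result of Ref. [14] (Section 5, in particular Theorem 5.9). The map $f$ is a bijection of $\mathbb Z$. The spaces with a given $f$ form a variety, called an open positroid variety, of dimension
$$D=r(N-r)-\#\{(j,t):\ 1\le j\le N,\ j<t,\ f(j)>f(t)\}.$$

For any interval of indices ending at $t$, the $x_j$ in it with $f(j)>t$ form a basis of its span. In particular, exactly $r$ indices $j\le t$ have $f(j)>t$. For $J=[t-w+1,t]$ we get $\dim R_J=\#\{j\le t-w:f(j)>t\}$. Summing over $t$ gives
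$$\nu_w=\sum_{j=1}^N(u_j-w)_+.$$
Of the $u_j$ integers in $(j,f(j)]$, at most $r$ are images of indices $\le j$. So at least $u_j-r$ indices $t>j$ have $f(t)<f(j)$, and
$$D\le r(N-r)-\sum_{j=1}^N(u_j-r)_+.$$
Since $(u-w)_+\le(u-r)_++(r-w)_+$, this proves (2).

For (3), consider each residue $j$ with $u_j>w$. Choose $v_j\in R$ that is nonzero at $j$ and vanishes on $[j+1,f(j)-1]$. Suppose $v\in R$ is nonzero at some $j$ and vanishes on $[j+1,t]$, where $t\ge j+w$. Then $f(j)>t$, so $v_j$ is defined, and subtracting a multiple of it lengthens the run of zeros of $v$. Repeating this reduces $v$ to $0$.

Hence the $v_j$ span $\sum_JR_J=R$, and there are at least $r$ of them. It follows that $\sum_j(u_j-r)_+\ge\nu_w+r(w-r)$, which gives (3). ∎

We say that $G$ has *width* $W$ if there is a window $J$ of length $W$ such that the neighbors of every vertex $i$ lie in $i+J$.

*Lemma 4.* Let $G$ have $g$ edges.

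(a) If $G$ has width $W$, then $\delta_r\le r(N-r)+N\max(r,W)-2g$.

(b) Suppose that all but $k$ vertices have a window of length $w$ among their neighbors, and that these windows are distinct. Then $\delta_r\le r(N-r+k)+N(r-w)_+$. If $k=0$ and $r\le w$, then $\delta_r\le r(N-w)$.

(c) Suppose that $G$ contains all pairs at cyclic distance at most $h$, where $2h+2<N$. Then for $r\le2h+2$,
$$\delta_r\le r\Big(N-2h-1+\frac N{h+1}\Big).$$

*Proof:* We describe $M\in Z_r(G)$ by first choosing its row space $R$ and then choosing its rows in $R$.

(a) Row $i$ ranges over a space of dimension at most $\dim R_{i+J}+W-\deg i$. Sum over $i$ and use (2).

(b) The rows contribute at most $\nu_w(R)+kr$ parameters, so (2) gives the first bound. If $k=0$, then $R=\sum_JR_J$ and (3) applies.

(c) For $r=2h+2$, apply (a) to the subgraph of pairs at distance at most $h$. Now let $r\le w=2h+1$, and fix $C=\{i:M_{ii}\ne0\}$. Any $h+1$ consecutive indices give a diagonal principal submatrix, so at most $r$ of them lie in $C$. Averaging gives $|C|\le rN/(h+1)$.

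Let $R'=\sum_JR_J$ have dimension $r'$. Then $R'_J=R_J$ for all windows $J$ of length $w$. By (3), $R'$ depends on at most $r'(N-w)-\nu_w(R)$ parameters. The rows with $i\notin C$ lie in $R'$, so $R$ is spanned by $R'$ and $r-r'$ further rows. Each of these has $2h$ prescribed zeros, so up to scale it depends on at most $N-w$ parameters. Given $R$, the rows of $M$ contribute at most $\nu_w(R)+|C|$ parameters. The total is at most $r(N-w)+|C|$. ∎

*Lemma 5.* Let $G$ have width $W<d<N$ and $g\ge\lfloor d^2/2\rfloor$ edges. If $\delta_r\le\sigma r$ for $1\le r<W$, with $\sigma$ as in (1), then $G$ is $d$-stable.

*Proof:* The theorem of Ref. [13] states that $G$ has a representation in $\mathbb R^d$ with any $d$ vectors independent if and only if $\overline G$ is $(N-d)$-connected. Equivalently, $|S|+|T|\le d$ whenever $S,T$ are disjoint nonempty sets that are completely joined in $G$.

For such sets, $T$ is disjoint from $S+J^c$. Here $J^c$ is a window of length $N-W$. Since $S+J^c\ne\mathbb Z_N$, it has at least $|S|+N-W-1$ elements. Hence $|S|+|T|\le W+1\le d$. The resulting representation is regular, because all degrees are less than $d$.

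For $W\le r<d$, Lemma 4(a) and $2g+1\ge d^2$ give
$$\sigma r-\delta_r\ge(d-r)\Big(\frac{2g+1}d-r\Big)-1\ge(d-r)^2-1\ge0.$$
So Lemma 2 applies. ∎

Now we construct the graphs. Until the end of Theorem 2, let $n\ge200$ and
$$N=N_0(m,n),\qquad c=N-n\ge2,\qquad g=\tbinom N2-\lfloor n^2/2\rfloor,\qquad\Gamma=2g+1.$$
Let $\varepsilon\in\{0,1\}$ be the parity of $n$. Then
$$2g=(2c-1)N-c^2+\varepsilon,\qquad m^2\le\Gamma,\qquad m\le N/\sqrt2.\tag4$$
If $c\ge3$, the minimality of $N$ gives $g-(N-1)<\lfloor m^2/2\rfloor$, so
$$\Gamma<m^2+2N.\tag5$$
We begin with the range $c^2>2N$. It contains $m=n$, where $c>0.29N$ by (4).

*Theorem 1.* If $n\ge200$ and $c^2>2N$, then $P(m,n)=N$. In particular, for $d\ge200$, $P(d,d)$ is the least $N$ with $N(N-1)\ge4\lfloor d^2/2\rfloor$.

*Proof:* From $c^2>2(200+c)$ we get $c\ge22$. The minimality of $N$ gives $(N-2)^2<2n^2$, so $c<0.3N$.

Put $h=\lceil g/N\rceil-1$. By (4), $2h\ge1.7c-3$, so $h\ge18$ and $2h\ge c$. Also $2h<2c-1-(c^2-1)/N$. This gives $h\le c-2$, and $h\le c-3$ if $c>N/5$.

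Let $G$ consist of all pairs at cyclic distance at most $h$, together with any $g-hN$ pairs at distance $h+1$. It has $g$ edges, and $\overline G$ has $\lfloor n^2/2\rfloor$ edges.

First consider Bob. The graph $\overline G$ has width $N-2h-1<n$, and (1) with $d=n$ gives $\sigma\ge2c-1/n$. Lemma 4(b) applies with $k=0$ and $w=N-2h-3$. For $r\le w$ it gives
$$\delta_r/r\le2h+3\le2c-1.$$
The only other rank below the width is $r=w+1>N-2c$. For this rank,
$$\frac{\delta_r}r\le2h+2+\frac Nr\le\begin{cases}2c-2+\frac53,&c\le N/5,\\[2pt] 2c-4+\frac52,&c>N/5.\end{cases}$$
All these values are below $\sigma$. By Lemma 5, $\overline G$ is $n$-stable.

Next consider Alice, and put $\gamma=\Gamma/N$. By (4) and (5), $m^2>(1.7c-3)N$, so $m>80$. Therefore
$$\gamma/m<m/N+2/m<0.733.$$
The graph $G$ has width $2h+3<\gamma+3<m$. With $d=m$, formula (1) becomes
$$\sigma=N-\gamma+(N-m)(1-\gamma/m)>N-\gamma+0.077N.$$
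Since $2h+1\ge\gamma-2$ and $h\ge18$, Lemma 4(c) gives
$$\delta_r/r\le N-\gamma+2+N/19<\sigma\qquad(r\le2h+2).$$
By Lemma 5, $G$ is $m$-stable. Hence $P(m,n)\le N$, and Lemma 1 gives equality. ∎

*Theorem 2.* For all $n\ge200$ and $3\le m\le n$, we have $P(m,n)=N_0(m,n)$.

*Proof:* By Lemma 1 and Theorem 1, we only need a construction for $c^2\le2N$. There are three cases.

In the first two, $G$ will contain the path $1,2,\dots,N$. Relabel the vertices by listing the even ones first and then the odd ones. For $2\le i\le N-1$, the neighbors $i-1,i+1$ then form a window. Relabeling does not change $\delta_r$, so Lemma 4(b) with $w=k=2$ gives
$$\delta_r/r\le N+1\quad(r\le2),\qquad\delta_r/r\le7N/4\quad(r\le8).\tag6$$

**Case 1:** $c=2$ and $\lfloor m^2/2\rfloor\le N$. Let $G$ be the cycle, which has $N$ edges. Its complement is $n$-stable by the Example. Since $3\le m\le\sqrt{2N+1}$,
$$\sigma=2N-m-\frac{2N+1}m\ge\frac{4N-10}3\ge N+1.$$
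The cycle has width 3, so for $m\ge4$ it is $m$-stable by (6) and Lemma 5. For $m=3$, it has no complete bipartite subgraph on more than three vertices. So it has a regular representation by Ref. [13], and (6) and Lemma 2 apply.

In the other two cases we define sets $Q_1,\dots,Q_n\subseteq\{1,\dots,N\}$, and a *special pair* $\{t',t+2\}$ for each even $t$ with $2\le t\le n$. The edges of $G$ are the pairs that lie in some $Q_t$ and are not special. We treat Alice in each case, and then Bob in both cases together.

**Case 2:** $c=2$ and $\lfloor m^2/2\rfloor>N$. Put $t'=t$ and
$$Q_t=\{t,t+1,t+2\}\ \ (t\text{ even}),\qquad Q_t=\{t-1,t+1,t+3\}\ \ (t\text{ odd}),$$
where $0$ is replaced by $1$ and $N+1$ by $N$. Then $G$ is the path together with one chord for each odd $t$. It has $n+1+\lceil n/2\rceil=g$ edges and width $9<m$. As $2N<m^2\le\Gamma\le3N$ and $N\ge200$,
$$m+\Gamma/m\le m+3N/m\le\tfrac52\sqrt{2N}\le N/4.$$
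Thus $\sigma\ge7N/4$, and $G$ is $m$-stable by (6) and Lemma 5.

**Case 3:** $c\ge3$ and $c^2\le2N$. Put $t'=t+1$ and $Q_t=\{t,\dots,t+c\}$. There are $\binom n2$ pairs with $|i-j|>c$ and $\lfloor n/2\rfloor$ special pairs. So $\overline G$ has $\lfloor n^2/2\rfloor$ edges and $G$ has $g$ edges.

Here $c\le N/10$. By (4) and (5), $m^2>(2c-3)N-c^2\ge0.9cN$. Hence $m^2>2N$ and $m>3c$, so $m$ exceeds the width $2c+1$ of $G$.

Each $i\le N-c$ is adjacent to $i+2,\dots,i+c$. For $r<c$, Lemma 4(b) therefore gives $\delta_r\le r(N+c)$. For $c\le r\le2c$, Lemma 4(a) gives $\delta_r\le r(N-r)+2N+c^2\le rN+2N$. In both ranges,
$$\delta_r/r\le N+2N/c.$$
By Lemma 5, it is enough to show that $m+\Gamma/m\le N(1-2/c)$. From (4) and (5),
$$\Big(m+\frac\Gamma m\Big)^2=4\Gamma+\frac{(\Gamma-m^2)^2}{m^2}\le4(2c-1)N+2N=(8c-2)N.$$
So it suffices that $N\ge\varphi(c)$, where
$$\varphi(c)=\frac{(8c-2)c^2}{(c-2)^2}=8c+30+\frac{88}{c-2}+\frac{56}{(c-2)^2}.$$
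This function is convex, with $\varphi(3)=198$ and $\varphi(20)<196$. That settles $c\le20$. For $c\ge21$ we have $\varphi(c)<8c+35<c^2/2\le N$. Thus $G$ is $m$-stable.

**Bob's vectors in Cases 2 and 3.** The vector $b_i\in\mathbb C^n$ will have support $S_i=\{t:i\in Q_t\}$. For even $t$, put $O_t=S_{t'}\cap S_{t+2}$. This set contains $t-1$ and $t$, it contains $t+1$ unless $t=n$, and it contains nothing larger. Let $k_t\ge1$ be the number of its elements below $t$.

Define $b_1,b_2,\dots$ in order. All entries on the support equal 1, except those of $b_{t+2}$ on $O_t$ for even $t$. These are chosen so that the products $z_s=\overline{b_{t'}(s)}\,b_{t+2}(s)$, $s\in O_t$, are
$$z_s=1\ \ (s<t),\qquad z_t=-\frac{k_t}2+\mathrm i,\qquad z_{t+1}=-\frac{k_t}2-\mathrm i.$$
If $t=n$, we take $z_n=-k_n$ instead. The $z_s$ sum to zero, so the special pairs are orthogonal. The other edges of $\overline G$ join vectors with disjoint supports. Hence $b$ represents $\overline G$.

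Every $Q_t$ has a vertex that lies in no later set, and a vertex that lies in no earlier set. For even $t$ in Case 2, both are $t+1$. Otherwise they are $\min Q_t$ and $\max Q_t$, respectively. By (D), every $E\in L(b)$ is diagonal.

Let $t$ be even, and suppose $E_{ss}=E_{11}$ for all $s<t$. The special pair gives
$$z_t(E_{tt}-E_{11})+z_{t+1}(E_{t+1,t+1}-E_{11})=0,$$
where the second term is absent if $t=n$. The differences are real, and their coefficients are linearly independent over $\mathbb R$. So the differences vanish. By induction $E$ is scalar, and $b$ is stable.

To make $b$ faithful, we perturb $b_1,b_2,\dots$ in order. The vector $b_j$ may move in $\mathbb C^{S_j}$. If $j=t+2$ with $t$ even, it must also be orthogonal to the already perturbed $b_{t'}$. Let $i<j$ be a neighbor of $j$ in $G$. The restriction of $b_i$ to $S_j$ is nonzero.

If $j=t+2$, this restriction is not proportional to that of $b_{t'}$. Indeed, the two restrictions have different supports, except when $i=t=n$ in Case 3. There the last two entries of $b_{n+1}$ are equal and those of $b_n$ are not, and nonproportionality survives small perturbations.

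So each $b_j$ only has to avoid finitely many proper subspaces of the space in which it may move. Arbitrarily small changes achieve this, and they preserve stability. Hence $\overline G$ is $n$-stable. ∎

Theorem 2 does not say whether the optimal sets can be distinguished by separable measurements. We now give an explicit set that can. It combines the inner cross of Ref. [5] with a small part of the Fourier border of Ref. [6].

For $p\ge2$, put $q=\lceil\sqrt{p/2}\,\rceil$ and
$$K_p=\{0,1,\dots,q-1\}\cup\{q,2q,\dots,q^2\}\pmod p.$$
The differences of its elements include $\pm1,\dots,\pm q^2$, so they cover $\mathbb Z_p$. Also $|K_p|<\sqrt{2p}+2$. Write
$$|\phi_k^{u,v}\rangle=\sum_{j=u}^ve^{2\pi\mathrm ik(j-u)/(v-u+1)}|j\rangle,$$
and consider the states
$$
\begin{array}{ll}
|1\rangle|\phi_k^{1,n-1}\rangle,\ \ k\in K_{n-1};\qquad&|\phi_k^{2,m}\rangle|1\rangle,\ \ k\in K_{m-1};\\[2pt]
|m\rangle|\phi_k^{2,n}\rangle,\ \ k=0,1;&|\phi_k^{1,m-1}\rangle|n\rangle,\ \ k=0,1;\\[2pt]
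|i\rangle|2\rangle,\ \ 2\le i\le m-1;&|2\rangle|j\rangle,\ \ 3\le j\le n-1.
\end{array}\tag7
$$

*Theorem 3.* For all $3\le m\le n$, the set (7) has fewer than $m+n+\sqrt{2m}+\sqrt{2n}+3$ states. It is locally stable, it extends to an orthogonal product basis, and it is perfectly distinguishable by a separable measurement.

*Proof:* The number of states is $m+n-1+|K_{m-1}|+|K_{n-1}|$. The four border strips and the inner cells partition the $m\times n$ grid. Taking the full Fourier basis in each strip and all inner states $|i\rangle|j\rangle$ gives an orthogonal product basis containing (7). The measurement in this basis is separable and identifies each state.

Let Alice's operator $E$ preserve orthogonality. Bob's parts of $|1\rangle|\phi_0^{1,n-1}\rangle$, of the states $|i\rangle|2\rangle$, and of $|m\rangle|\phi_0^{2,n}\rangle$ have positive inner products with each other. So $E$ is diagonal.

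The states $|\phi_k^{2,m}\rangle|1\rangle$ force every nonconstant Fourier coefficient of $(E_{22},\dots,E_{mm})$ to vanish. Hence $E_{22}=\dots=E_{mm}$. The two states $|\phi_k^{1,m-1}\rangle|n\rangle$ then give $E_{11}=E_{22}$.

The same argument applies to Bob. The states $|\phi_0^{2,m}\rangle|1\rangle$, $|2\rangle|j\rangle$ for $2\le j\le n-1$, and $|\phi_0^{1,m-1}\rangle|n\rangle$ make his operator diagonal. The states in rows $1$ and $m$ make it scalar. ∎

The size in Theorem 3 is smaller than $2(m+n)-4$ whenever $m+n\ge15$.

## III. Conclusion

We have found the exact minimum size of a locally stable set of product states in $\mathbb C^m\otimes\mathbb C^n$ for $n\ge200$ and every $3\le m\le n$. It equals $N_0(m,n)=\sqrt{m^2+n^2}+O(1)$. In this range, no smaller set of product states can be proved indistinguishable by showing that both parties' first measurements are trivial. We have also shown that $m+n+O(\sqrt n)$ locally stable product states suffice to separate LOCC from separable measurements.

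The optimal graphs are explicit, but the proof of Lemma 2 gives the vectors only by an existence argument. The threshold 200 comes from our estimates, and we have not proved the formula for all of the finitely many smaller pairs. It also remains open whether a locally stable set of size $N_0(m,n)$ can be chosen, in large dimensions, to extend to a product basis.

## References

[1] C. H. Bennett *et al.*, Phys. Rev. A **59**, 1070 (1999).

[2] J. Walgate and L. Hardy, Phys. Rev. Lett. **89**, 147901 (2002).

[3] M.-S. Li and Y.-L. Wang, *Bounds on the smallest sets of quantum states with special quantum nonlocality*, arXiv:2202.09034.

[4] Z.-C. Zhang *et al.*, Phys. Rev. A **90**, 022313 (2014).

[5] Y.-L. Wang, M.-S. Li, Z.-J. Zheng and S.-M. Fei, Phys. Rev. A **92**, 032313 (2015).

[6] G.-B. Xu and D.-H. Jiang, *Novel methods to construct nonlocal sets of orthogonal product states in arbitrary bipartite high-dimensional system*, arXiv:2003.08291.

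[7] S. Yu and C. H. Oh, *Detecting the local indistinguishability of maximally entangled states*, arXiv:1502.01274.

[8] Z.-C. Zhang, F. Gao, Y. Cao, S.-J. Qin and Q.-Y. Wen, *Local indistinguishability of orthogonal product states*, arXiv:1509.01814.

[9] H.-Q. Cao, M.-S. Li and H.-J. Zuo, *Locally stable sets with minimum cardinality*, arXiv:2307.08330.

[10] Y.-L. Wang, W. Chen and M.-S. Li, *Small set of orthogonal product states with nonlocality*, arXiv:2207.04603.

[11] D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin and B. M. Terhal, Commun. Math. Phys. **238**, 379 (2003).

[12] N. Alon and L. Lovász, J. Combin. Theory Ser. A **95**, 169 (2001).

[13] L. Lovász, M. Saks and A. Schrijver, Linear Algebra Appl. **114/115**, 439 (1989); correction, *ibid.* **313**, 101 (2000).

[14] A. Knutson, T. Lam and D. E. Speyer, *Positroid varieties: juggling and geometry*, Compos. Math. **149**, 1710 (2013).

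[15] J. Agler, J. W. Helton, S. McCullough and L. Rodman, Linear Algebra Appl. **107**, 101 (1988).
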